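\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,latexsym}

\def\g{\gamma}
\def\t{\tau}
\def\la{\lambda}
\def\vp{\varphi}
\def\ts{\times}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\clb{{\mathcal B}}
\def\clp{{\mathcal P}}
\def\bfr{\mathbf{R}}
\def\bft{\mathbf{T}}
\def\bfl{\mathbf{L}}

\newcommand{\bpr}{{\noindent\textbf{Proof.}\ \ }}
\newcommand{\epr}{{\hfill $\Box$}}

\newtheorem{Tm}{{\bf Theorem}}[section]
\newtheorem{La}[Tm]{{\bf Lemma}}
\numberwithin{equation}{section}

\title[Krein systems and the resultant]{Krein systems and the resultant:\\ a proof by moving the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alpay, Gohberg, Kaashoek, Lerer and Sakhnovich showed that a matrix
accelerant with a jump at the origin generates a Krein system, and
that it is recovered from the potential by inverting a resultant
operator. We give a short, self-contained proof of both theorems.
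It rests on one identity, which describes how the solution of a
convolution equation changes when the interval of integration is
moved. No result from the theory of resultants is needed.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Our subject begins with a theorem of M.G. Krein \cite{K55,K56}. To
formulate it, fix $\bft>0$. Consider an $r\ts r$ matrix function $k$
on $[-\bft,\bft]$ that is continuous apart from a possible jump at $0$
and is hermitian, that is, $k(-t)=k(t)^*$. Such a function is an
\emph{accelerant} if all the operators
\[
(T_\t u)(t)=u(t)-\int_0^\t k(t-s)u(s)\,ds,\qquad 0<\t\le\bft,
\]
are invertible on the respective spaces $\bfl_1^r[0,\t]$. The
\emph{resolvent kernel} $\g_\t$ is then defined by
\begin{equation}\label{res}
\g_\t(t,s)-\int_0^\t k(t-\xi)\g_\t(\xi,s)\,d\xi=k(t-s),
\qquad 0\le t,s\le\t.
\end{equation}
The value $k(0)$ affects $\g_\t$ only on the diagonal, and accelerants
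that differ only at $0$ are identified. With $k$ one associates the
\emph{potential} $a(\t)=\g_\t(0,\t)$ and the \emph{Krein orthogonal
functions}
\begin{align*}
\clp(\t,\la)&=e^{i\la\t}\Big(I_r+\int_0^\t e^{-i\la s}\g_\t(s,0)\,ds\Big),\\
\clp_*(\t,\la)&=I_r+\int_0^\t e^{i\la s}\g_\t(\t-s,\t)\,ds .
\end{align*}
We write $Y=\begin{bmatrix}\clp&\clp_*\end{bmatrix}$.

\begin{Tm}[Krein]\label{thmK}
For a continuous accelerant and $r=1$,
\begin{equation}\label{kr}
\frac{\partial}{\partial\t}Y(\t,\la)=Y(\t,\la)
\begin{bmatrix}i\la I_r&a(\t)\\ a(\t)^*&0\end{bmatrix},
\qquad 0\le\t\le\bft,\quad\la\in\BC.
\end{equation}
\end{Tm}

Alpay, Gohberg, Kaashoek, Lerer and Sakhnovich \cite{AGKLS1} obtained
the \emph{Krein system} \eqref{kr} for all accelerants, and they
expressed $k$ in terms of $a$. (They also use the letter $a$ for the
adjoint $\g_\t(\t,0)$. We keep to the convention of their Theorem 1.2.)

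Their formula involves two further objects. The \emph{matrizant}
$U(\t,\la)$ is the $2r\ts2r$ solution of \eqref{kr} with
$U(0,\la)=I_{2r}$. Next, suppose that
\[
B(\la)=I_r+\int_{-\bft}^0e^{i\la t}b(t)\,dt,\qquad
D(\la)=I_r+\int_0^{\bft}e^{i\la t}d(t)\,dt,
\]
with integrable $r\ts r$ matrix functions $b$ and $d$, extended by
zero to $\BR$. The \emph{resultant} $\bfr(B,D)$ acts on
$\bfl_1^{r\ts r}[-\bft,\bft]$ by
\begin{equation}\label{defR}
(\bfr(B,D)\vp)(t)=\begin{cases}
\vp(t)+\displaystyle\int_{-\bft}^{\bft}b(t-s)\vp(s)\,ds,&-\bft\le t<0,\\[10pt]
\vp(t)+\displaystyle\int_{-\bft}^{\bft}d(t-s)\vp(s)\,ds,&0\le t\le\bft.
\end{cases}
\end{equation}
For an entire matrix function $F$ we set $F^\sharp(\la)=F(\bar\la)^*$.

The purpose of this paper is to give a simpler proof of the two main
results of \cite{AGKLS1}. We state them with their original numbers.

\begin{Tm}\label{thm1}
For every $r\ts r$ accelerant, with or without a jump at the origin,
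the potential $a$ has a continuous extension to $[0,\bft]$, and $Y$ is
a solution of \eqref{kr}.
\end{Tm}

\begin{Tm}\label{thm2}
Let $a$ be the potential of an $r\ts r$ accelerant $k$, with or
without a jump at the origin. Define $F$ and $G$ from the matrizant of
\eqref{kr} by
\[
F(\la)=e^{i\la\bft}\begin{bmatrix}I_r&I_r\end{bmatrix}U(\bft,-\la)
\begin{bmatrix}I_r\\0\end{bmatrix},\quad
G(\la)=\begin{bmatrix}I_r&I_r\end{bmatrix}U(\bft,-\la)
\begin{bmatrix}0\\I_r\end{bmatrix}.
\]
Then there are continuous matrix functions $f$ on $[0,\bft]$ and $g$
on $[-\bft,0]$ such that, for all $\la\in\BC$,
\begin{equation}\label{FG}
F(\la)=I_r+\int_0^{\bft}e^{i\la t}f(t)\,dt,\qquad
G(\la)=I_r+\int_{-\bft}^0e^{i\la t}g(t)\,dt.
\end{equation}
The operator $\bfr(F^\sharp,G^\sharp)$ is invertible, and
\begin{equation}\label{formula}
k=[\bfr(F^\sharp,G^\sharp)]^{-1}q,\qquad
q(t)=\begin{cases}f(-t)^*,&-\bft\le t<0,\\ g(-t)^*,&0\le t\le\bft.\end{cases}
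\end{equation}
In particular, $a$ determines $k$.
\end{Tm}

In \cite{AGKLS1}, Theorem \ref{thm1} is deduced from results of Gohberg
and Koltracht \cite{GK} on the regularity of $\g_\t(t,s)$ and on
one-sided Krein--Sobolev identities. For $r=1$, Denisov
\cite[Sections 2 and 3]{D} handles the jump by means of modified
Fredholm determinants. The proof of Theorem \ref{thm2} in
\cite{AGKLS1} lies deeper. It establishes $FF^\sharp=GG^\sharp$, uses
the theorem on the zeros of Krein orthogonal functions \cite{EG}, and
then applies an inverse theorem of Gohberg, Kaashoek and Lerer
\cite{GKL}. That theorem rests in turn on their description of the
kernel of the resultant by common Jordan chains. The fact that $a$
determines $k$ has also been proved by triangular factorization
\cite[Section 3]{AGKLS2} and, for integrable accelerants, by
transformation operators \cite{MP}. These two proofs do not address
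the invertibility of the resultant or formula \eqref{formula}.

We use none of these results, nor Theorem \ref{thmK}. Instead, we fix
a function $\vp$ and solve the equation
$u(t)-\int_Jk(t-s)u(s)\,ds=\vp(t)$ for a variable interval $J$. When
an endpoint of $J$ moves, the solution changes at a rate proportional
to its value at that endpoint. For an exponential $\vp$ this statement
is the Krein system. For an arbitrary $\vp$, the function
$\bfr(F^\sharp,G^\sharp)\vp$ turns out to list the endpoint values of
the solution as an interval of length $\bft$ slides through
$[-\bft,\bft]$. If all these values vanish, then the solution does not
change during the slide. Since the two endpoints sweep out
$[-\bft,\bft]$, the solution is zero, and hence so is $\vp$. The
Fredholm alternative then gives the invertibility of the resultant.

Varying an endpoint is a classical device of Krein, Sobolev and
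Bellman; see \cite{Be,KLM,Li} and \cite[Section 2]{D}. Our identity
\eqref{move} is a finite-increment form of their formula. For a
translated interval it corresponds to Sobolev's identity for
$(\partial_t+\partial_s)\g_\t(t,s)$, whose integrated form is the
inversion formula of Gohberg--Semencul and Gohberg--Heinig \cite{GH}.
That Krein's functions are endpoint values of solutions is also known
\cite[Section 3]{D}. What is new, to our knowledge, is the same
interpretation of the resultant and the proof of invertibility that it
yields.

Three sections follow. Section \ref{sec2} contains the basic identity
and the proof of Theorem \ref{thm1}. Section \ref{sec3} is devoted to
Theorem \ref{thm2}, and in Section \ref{sec4} formula \eqref{formula}
is checked on an example.

\section{Convolution equations on a moving interval\\ and proof of Theorem \ref{thm1}}\label{sec2}

\noindent
Let $k$ be an accelerant. Put $k(0)=0$, and put $k(\pm t)=k(\pm\bft)$
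for $t>\bft$. Then $k$ is bounded and hermitian on $\BR$, and
continuous off $0$. Let $\clb$ be the Banach space of bounded
measurable $r\ts r$ matrix functions on $[-\bft,\bft]$ with the
supremum norm. Its elements are defined at every point, not just almost
everywhere.

By a \emph{window} we mean an interval $J=[x,y]\subset[-\bft,\bft]$
with $0\le y-x\le\bft$. Continuity in $J$ means continuity in $(x,y)$.
Set
\[
(K_Ju)(t)=\int_Jk(t-s)u(s)\,ds,\qquad -\bft\le t\le\bft .
\]
If $u$ is integrable on $J$, then $K_Ju$ is continuous, by dominated
convergence. For each $\vp\in\clb$ the equation
\begin{equation}\label{eq}
u_J-K_Ju_J=\vp
\end{equation}
has exactly one solution $u_J\in\clb$. This is trivial if $x=y$.
Otherwise the restriction of \eqref{eq} to $J$ is, column by column, a
translate of an equation for $T_{y-x}$. It therefore has a unique
integrable solution on $J$, and $u_J=\vp+K_Ju_J$ then defines $u_J$ at
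every point of $[-\bft,\bft]$.

For $\vp=k(\cdot-s)$ we denote the solution by $\g_J(\cdot,s)$.
Comparison with \eqref{res} gives, for $x<y$,
\begin{equation}\label{shift}
\g_J(t,s)=\g_{y-x}(t-x,s-x),\qquad t,s\in J.
\end{equation}

\begin{La}\label{lem}
Let $\vp\in\clb$. Then $u_J(t)-\vp(t)$ is jointly continuous in
$(J,t)$. Moreover, for all windows $J=[x,y]$, $J'=[x',y']$ and all
$t,s\in[-\bft,\bft]$,
\begin{gather}
\g_J(t,s)^*=\g_J(s,t),\qquad
u_J(t)=\vp(t)+\int_J\g_J(t,\xi)\vp(\xi)\,d\xi,\label{rep}\\
u_{J'}(t)-u_J(t)=\Big(\int_y^{y'}-\int_x^{x'}\Big)
\g_J(t,\xi)\,u_{J'}(\xi)\,d\xi.\label{move}
\end{gather}
\end{La}

\bpr On $\clb$ we have
$\|K_{J'}-K_J\|\le\|k\|_\infty(|x'-x|+|y'-y|)$. Since inversion of
operators is continuous, $u_J=(I-K_J)^{-1}\vp$ depends continuously on
$J$ in the supremum norm. Each function $u_J-\vp=K_Ju_J$ is continuous,
so the first assertion follows.

Put $w=\g_J(\cdot,t)$, so that $(w-K_Jw)(\xi)^*=k(t-\xi)$. As $k$ is
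hermitian, Fubini's theorem gives
\[
u_J(t)-\vp(t)=\int_J(w-K_Jw)^*u_J=\int_Jw^*(u_J-K_Ju_J)=\int_Jw^*\vp .
\]
Taking $\vp=k(\cdot-s)$ and passing to adjoints, we get
\[
\g_J(t,s)^*=k(s-t)+(K_Jw)(s)=w(s)=\g_J(s,t).
\]
The last two displays prove \eqref{rep}.

Finally, subtracting the equations \eqref{eq} for $J'$ and $J$ yields
\[
(I-K_J)(u_{J'}-u_J)=(K_{J'}-K_J)u_{J'}
=\Big(\int_y^{y'}-\int_x^{x'}\Big)k(\cdot-\xi)\,u_{J'}(\xi)\,d\xi .
\]
Apply $(I-K_J)^{-1}$. By \eqref{rep} and Fubini's theorem this operator
passes under the integral sign, where it turns $k(\cdot-\xi)$ into
$\g_J(\cdot,\xi)$. This is \eqref{move}. \epr

\medskip
By the lemma, $\g_J(t,s)-k(t-s)$ is continuous in $t$, and by symmetry
it is continuous in $s$. In particular, $\g_J(t,\cdot)$ is bounded, and
it is continuous at every point other than $t$.

\medskip\noindent
\textbf{Proof of Theorem \ref{thm1}.} First take $\vp=k$. Then
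$a(\t)^*=\g_\t(\t,0)=u_{[0,\t]}(\t)$. By Lemma \ref{lem}, the
difference $a(\t)^*-k(\t)$ extends continuously from $(0,\bft]$ to
$[0,\bft]$. So does $k(\t)$, and hence so does $a(\t)$.

Next take $\vp(t)=e^{i\bar\la t}I_r$. By \eqref{rep},
\[
u_J(t)^*=e^{-i\la t}I_r+\int_Je^{-i\la\xi}\g_J(\xi,t)\,d\xi .
\]
For a window $J=[x,y]$ of length $\t$ this gives, in view of
\eqref{shift},
\begin{equation}\label{PP}
u_J(x)^*=e^{-i\la y}\clp(\t,\la),\qquad
u_J(y)^*=e^{-i\la y}\clp_*(\t,\la).
\end{equation}
Let $\t>0$. Apply \eqref{move} at $t=0$, once to the windows $[0,\t]$
and $[0,\t+h]$, and once to the windows $[-\t,0]$ and $[-\t-h,0]$. In
both cases the moving endpoint is different from $0$, so
$\g_J(0,\cdot)$ is continuous there. Also $u_{J'}(\xi)$ is continuous
in $(J',\xi)$. Dividing by $h$ and letting $h\to0$, we obtain
\begin{align*}
\frac{d}{d\t}\,u_{[0,\t]}(0)&=\g_\t(0,\t)\,u_{[0,\t]}(\t),\\
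\frac{d}{d\t}\,u_{[-\t,0]}(0)&=\g_\t(\t,0)\,u_{[-\t,0]}(-\t).
\end{align*}
By \eqref{PP}, the adjoints of these equations are
\[
\frac{\partial}{\partial\t}\big(e^{-i\la\t}\clp\big)
=e^{-i\la\t}\clp_*\,a(\t)^*,\qquad
\frac{\partial}{\partial\t}\clp_*=\clp\,a(\t).
\]
This is \eqref{kr} for $\t>0$. It holds at $\t=0$ as well, because $Y$
and $a$ are continuous there. \epr

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\noindent
We begin, as in \cite{AGKLS1}, by identifying $F$ and $G$. By Theorem
\ref{thm1}, $Y$ and $\begin{bmatrix}I_r&I_r\end{bmatrix}U$ solve the
same initial value problem, so they are equal. Hence
$F(\la)=e^{i\la\bft}\clp(\bft,-\la)$ and $G(\la)=\clp_*(\bft,-\la)$.
This is \eqref{FG} with
\begin{equation}\label{fg}
f(t)=\g_\bft(t,0)\quad(t>0),\qquad
g(t)=\g_\bft(\bft+t,\bft)\quad(t<0).
\end{equation}
By Lemma \ref{lem}, $f-k$ and $g-k$ extend continuously to $[0,\bft]$
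and $[-\bft,0]$, respectively. The same is therefore true of $f$ and
$g$.

Write $\bfr=\bfr(F^\sharp,G^\sharp)$. This is the operator \eqref{defR}
with $b(t)=f(-t)^*$ and $d(t)=g(-t)^*$. Note that $q=b$ on $[-\bft,0)$
and $q=d$ on $[0,\bft]$. We have to show that $\bfr k=q$ and that
$\bfr$ is invertible.

\begin{La}\label{lemends}
Let $\vp\in\clb$. For $-\bft<x<0$ put $v_x=u_{[x,x+\bft]}$. Then
\begin{equation}\label{ends}
(\bfr\vp)(x)=v_x(x),\qquad(\bfr\vp)(x+\bft)=v_x(x+\bft).
\end{equation}
Moreover, $\bfr k=q$.
\end{La}

\bpr Let $J=[x,x+\bft]$. For $x<s<x+\bft$, formulas \eqref{fg},
\eqref{shift} and the symmetry of $\g_J$ give
\begin{equation}\label{bd}
\begin{aligned}
b(x-s)&=\g_\bft(s-x,0)^*=\g_J(x,s),\\
d(x+\bft-s)&=\g_\bft(s-x,\bft)^*=\g_J(x+\bft,s).
\end{aligned}
\end{equation}
For $s\notin J$ the left hand sides vanish. So \eqref{ends} is the
second formula of \eqref{rep} at $t=x$ and at $t=x+\bft$.

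For $\vp=k$ we have $v_x=\g_J(\cdot,0)$. Thus \eqref{ends}, together
with \eqref{bd} at $s=0$, shows that $(\bfr k)(x)=b(x)$ and
$(\bfr k)(x+\bft)=d(x+\bft)$. Hence $\bfr k=q$ in
$\bfl_1^{r\ts r}[-\bft,\bft]$. \epr

\begin{La}\label{leminv}
The operator $\bfr$ is invertible on $\bfl_1^{r\ts r}[-\bft,\bft]$.
\end{La}

\bpr On a finite interval, convolution with an integrable kernel is a
compact operator on $\bfl_1$. Indeed, its norm is at most the
$\bfl_1$-norm of the kernel, and polynomial kernels give operators of
finite rank. Thus $\bfr-I$ is compact, and by the Fredholm alternative
it suffices to prove that $\bfr$ is injective.

Suppose that $\bfr\vp=0$, that is, $\vp=(I-\bfr)\vp$ almost everywhere.
Since $b$ and $d$ are bounded and piecewise continuous, the right hand
side is bounded, and it is continuous off $0$. We take it as the
representative of $\vp$. Then $\vp\in\clb$, and $\bfr\vp$ vanishes at
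every point. By \eqref{ends},
\begin{equation}\label{zero}
v_x(x)=v_x(x+\bft)=0,\qquad-\bft<x<0 .
\end{equation}

Fix $t\in[-\bft,\bft]$ and $x\in(-\bft,0)$, and let $J=[x,x+\bft]$.
For small $h$, formula \eqref{move} reads
\[
v_{x+h}(t)-v_x(t)=\Big(\int_{x+\bft}^{x+\bft+h}-\int_x^{x+h}\Big)
\g_J(t,\xi)\,v_{x+h}(\xi)\,d\xi .
\]
The factor $\g_J(t,\xi)$ is bounded in $\xi$. The function $\vp$ is
continuous at $x$ and at $x+\bft$, as neither point is $0$. Hence, by
Lemma \ref{lem} and \eqref{zero}, the factor $v_{x+h}(\xi)$ tends to
zero as $h\to0$, uniformly on both intervals of integration. The right
hand side is therefore $o(h)$.

Thus $x\mapsto v_x(t)$ has derivative zero on $(-\bft,0)$ for every
$t$. So all the $v_x$ are one and the same function $v$. Now
\eqref{zero} says that $v$ vanishes on $(-\bft,0)$ and on $(0,\bft)$.
Consequently $\vp=v-K_Jv=0$ almost everywhere. \epr

\medskip
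The two lemmas give \eqref{formula}. Finally, $a$ determines $U$, hence
$F$ and $G$, and hence $f$ and $g$, by the uniqueness of the Fourier
transform. By \eqref{formula} it determines $k$ almost everywhere, and
by continuity at every $t\ne0$. Theorem \ref{thm2} is proved. \epr

\medskip\noindent
\textbf{Remark.} Only windows of length $\bft$ occur in Lemmas
\ref{lemends} and \ref{leminv}, and the proof of Lemma \ref{lem} for
such windows involves no others. So if $f$ and $g$ are defined by
\eqref{fg}, then \eqref{formula} holds as soon as the single operator
$T_\bft$ is invertible, whether or not it is positive (compare
\cite{GKL}).

\section{An example with a jump}\label{sec4}

\noindent
We illustrate \eqref{formula} with the accelerant
$k(t)=i\operatorname{sgn}t$ of \cite{AGKLS1}, where $\bft<\pi/2$. The
operator $T_\t$ maps $e^{2it}$ to the constant $(1+e^{2i\t})/2$. With
$c_\t=2i/(1+e^{2i\t})$ we therefore have, off the diagonal,
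\[
\g_\t(t,0)=c_\t e^{2it},\qquad\g_\t(t,\t)=-c_\t e^{2it},\qquad
a(\t)=-c_\t .
\]
Put $c=\overline{c_\bft}$, and let $-\bft<x<0$. Then $q(x)=ce^{2ix}$
and $q(x+\bft)=-ce^{2ix}$. The resultant is given by
\[
(\bfr\vp)(x)=\vp(x)+m(x),\qquad(\bfr\vp)(x+\bft)=\vp(x+\bft)-m(x),
\]
where $m(x)=c\int_x^{x+\bft}e^{2i(x-s)}\vp(s)\,ds$. For $\vp=k$ one
finds $m(x)=ce^{2ix}+i$. Since $k(x)=-i$ and $k(x+\bft)=i$, this
confirms that $\bfr k=q$.

\end{document}
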